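# Vortex theory of the transport peak in nonequilibrium scalar field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a nonthermal fixed point, the unequal-time correlator of a single-component scalar field is dominated by a "transport peak", which numerical fits have attributed to Kelvin waves. We calculate this peak from the motion of thin vortices. For smooth vortex configurations of arbitrary shape, it is asymptotically a Doppler profile with a width linear in the momentum $p$. Its mean frequency saturates in two dimensions and grows as $\ln p$ in three, with explicit coefficients. For a line carrying Kelvin waves, we obtain the correlator in closed form to second order in the wave amplitude. Its mean frequency is an integral transform of the Kelvin-wave energy spectrum and in general differs from the Kelvin dispersion. For Vinen's scale-invariant spectrum, the transform yields exactly the fit function used in simulations. The fitted circulation is then $5-\kappa$ times the true one, where $f\sim p^{-\kappa}$ is the equal-time momentum distribution. The same exponent fixes a width that is quadratic in momentum, up to a logarithm.

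## I. Introduction

Isolated many-body systems far from equilibrium can evolve self-similarly near a nonthermal fixed point [1, 2]. In a single-component Bose gas, and in the infrared of the relativistic O(1) model, this evolution goes along with the decay of a vortex ensemble [3]. The decay of the vortex tangle has now been imaged in an atomic gas [4].

Unequal-time correlators show which degrees of freedom carry the infrared occupation. Piñeiro Orioli and Berges found that it resides in a peak distinct from the Bogoliubov modes, with a hyperbolic-secant shape and a time-independent, nearly quadratic width [5]. Boguslavski and Piñeiro Orioli found the same peak in O(1) theory and suggested vortex-line excitations as its origin [6]. Noel, Gasenzer and Boguslavski [7] then identified it with kelvons, the quanta of Kelvin waves [8]. Their main evidence is a fit of the peak position in three dimensions to the form [9]

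$$
\omega=\omega_0+\frac{\Gamma_{\rm fit}\,p^2}{4\pi}\ln\frac{1}{r_c\,p}. \tag{1}
$$

They also proposed an analogous kelvon branch in two dimensions.

This identification leaves a basic question open. The Kelvin dispersion depends on the wave number $k$ along a vortex line, whereas the correlator is measured at a three-dimensional momentum $p$ of the field. Moreover, a straight vortex without any kelvon already populates all momenta. To our knowledge, the correlator has not been calculated from the vortex motion. The parameters in Eq. (1), the width, and the observed flattening of the dispersion at larger $p$ therefore lack a derivation.

Here we carry out this calculation. We build on the static Porod tail of defects [3, 10], on Doppler broadening by random sweeping [11], and on the method used for the dynamic structure factors of filaments and membranes [12]. Kelvin-wave signatures in frequency-resolved density and energy spectra were observed numerically in Ref. [13]. Our new results are the asymptotic mean frequencies (19) and (20), the Kelvin-wave correlator (21) with its moments (24) and (25), and the relations (30), (31) and (33) to the equal-time exponent $\kappa$.

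Section II defines the model and the observables, and Sec. III gives the field of moving vortices and of Kelvin waves. Section IV derives the properties of the peak and relates them to the simulations. Section V discusses the scope of the results. The work is entirely analytical.

## II. Model and observables

Below its mass gap $M$, the O(1) field is $\phi\simeq(\psi e^{-iMt}+{\rm c.c.})/\sqrt{2M}$, where $\psi$ obeys the Gross–Pitaevskii equation [14],

$$
i\partial_t\psi=-\frac{\nabla^2}{2M}\psi+g|\psi|^2\psi . \tag{2}
$$

We consider momenta far below the inverse healing length $1/\xi$ and frequencies far below the sound cone. The field then takes the standard thin-core form [15],

$$
\psi=\sqrt{\rho_0}\,e^{i\theta},\qquad \nabla^2\theta=0\ \text{ outside the cores}, \tag{3}
$$

where $\theta$ winds by $\pm2\pi$ around each core. The circulation quantum is $\Gamma=2\pi/M$. We remove the uniform phase rotation far from the vortices and measure all frequencies relative to it. Equation (3) is the starting assumption for everything that follows.

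The statistical function in a volume $\mathcal V$ is

$$
F(\tau,p)=\frac{\langle\psi_{\mathbf p}(t+\tau)\psi^*_{\mathbf p}(t)\rangle}{\mathcal V},\qquad F(\omega,p)=\int d\tau\,e^{i\omega\tau}F(\tau,p). \tag{4}
$$

The brackets include an average over the directions of $\mathbf p$. As in Refs. [5–7], we neglect the slow dependence on $t$ when transforming in $\tau$. The weight $f$, mean frequency $\bar\omega$ and standard deviation $\sigma$ of the peak are

$$
f=\frac{\langle|\psi_{\mathbf p}|^2\rangle}{\mathcal V},\qquad
f\bar\omega=\frac{{\rm Re}\langle i\dot\psi_{\mathbf p}\psi^*_{\mathbf p}\rangle}{\mathcal V},\qquad
f(\sigma^2+\bar\omega^2)=\frac{\langle|\dot\psi_{\mathbf p}|^2\rangle}{\mathcal V}. \tag{5}
$$

The profile ${\rm sech}[\pi(\omega-\omega_{\rm fit})/2\gamma_{\rm fit}]$ used in Ref. [7] has mean $\omega_{\rm fit}$ and standard deviation $\gamma_{\rm fit}$. Whenever it describes the whole peak, $\bar\omega$ and $\sigma$ are therefore the fitted dispersion and width.

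Since $i\dot\psi=-\dot\theta\,\psi$, Parseval's identity gives, in a homogeneous state, the sum rule

$$
\int\frac{d^dp}{(2\pi)^d}\,f(p)\,[\bar\omega(p)-\bar\mu]=0 , \tag{6}
$$

where $\bar\mu$ is the spatial mean of $-\dot\theta$.

## III. Defects and their excitations

### A. Point vortices and smooth vortex lines

In $d=2$, take a finite neutral set of vortices with charges $q_j=\pm1$, positions $\mathbf X_j$ and velocities $\mathbf V_j$. Then $\theta=\sum_jq_j\arg(\mathbf x-\mathbf X_j)$. With $\mathbf r=\mathbf x-\mathbf X_j$ and its polar angle $\varphi$, the phase near vortex $j$ is $q_j\varphi+\alpha_j+\mathbf U_j\cdot\mathbf r+O(r^2)$, where

$$
\alpha_j=\sum_{k\ne j}q_k\arg(\mathbf X_j-\mathbf X_k),\quad
\mathbf U_j=\sum_{k\ne j}q_k\mathbf u_{jk},\quad
\mathbf u_{jk}=\frac{\hat{\mathbf z}\times(\mathbf X_j-\mathbf X_k)}{|\mathbf X_j-\mathbf X_k|^2}. \tag{7}
$$

Only the singularities contribute powers of $1/p$ to the Fourier transform at large $p$. The transform of $e^{iq_j\varphi}$ is $A_j=-2\pi i\,e^{iq_j\varphi_{\mathbf p}}/p^2$, and multiplication by $\mathbf r$ becomes $i\nabla_{\mathbf p}$. Hence

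$$
\psi_{\mathbf p}=\sqrt{\rho_0}\sum_je^{i\alpha_j-i\mathbf p\cdot\mathbf X_j}\left[A_j-\mathbf U_j\cdot\nabla_{\mathbf p}A_j+O(p^{-4})\right]. \tag{8}
$$

This expansion can be differentiated in time term by term.

In $d=3$, take smooth, disjoint closed lines $\mathbf X(s,t)$ with arc length $s$ and normal velocity $\mathbf V$. Let $\mathbf c=\mathbf X'\times\mathbf X''$ be the curvature times the binormal. Denote the normal displacement from a line by $\mathbf r$, and its angle in a parallel-transported frame by $\varphi$.

To first order in $r$, the Laplacian is $\nabla_\perp^2-\mathbf X''\cdot\nabla_\perp$. The first correction to $\theta=\varphi$ therefore obeys $\nabla_\perp^2\delta\theta=-\mathbf c\cdot\mathbf r/r^2$. Solving this equation and differentiating in time gives

$$
\begin{aligned}
\theta&=\varphi+\alpha(s)+\left[\mathbf U(s)+\tfrac12\mathbf c\ln\tfrac1r\right]\cdot\mathbf r+O(r^2\ln^2r),\\
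-\dot\theta&=\mathbf V\cdot\hat{\boldsymbol\varphi}/r+\tfrac12\,\mathbf c\cdot\mathbf V\ln\tfrac1r+O(1).
\end{aligned} \tag{9}
$$

The logarithm is the familiar self-induced flow of a curved vortex.

### B. Kelvin waves

Consider a line along $z$ with a small transverse displacement $w=X+iY=\sum_kw_ke^{ikz-i\omega_K(k)t}$. The Kelvin dispersion is [8]

$$
\omega_K(k)=\frac{k^2}{2M}\ln\frac1{|k|a}, \tag{10}
$$

with a core parameter $a$ of order $\xi$. We take a stationary ensemble that is invariant under translations along $z$ and rotations about it, with

$$
\langle w(z,t)w^*(0,0)\rangle=\int dk\,S(k)\,e^{ikz-i\omega_K(k)t}. \tag{11}
$$

Its energy per unit length is $\int_0^\infty dk\,\mathcal E(k)$, where $\mathcal E(k)=\pi\rho_0\,\omega_K(k)[S(k)+S(-k)]$.

We expand $\theta=\varphi+\theta_1+\theta_2+\dots$ in powers of $w$. The term $\theta_1$ is harmonic and decays at large $r$. At small $r$ it must reduce to the displaced vortex, $-{\rm Im}(we^{-i\varphi})/r$. Thus

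$$
\theta_1=-{\rm Im}\Big[e^{-i\varphi}\sum_kw_ke^{ikz-i\omega_Kt}\,|k|K_1(|k|r)\Big], \tag{12}
$$

where $K_1$ is a modified Bessel function. The first-order field $\psi_1=i\sqrt{\rho_0}\,e^{i\varphi}\theta_1$ is

$$
\psi_1=-\frac{\sqrt{\rho_0}}2\sum_k\left[w_ke^{ikz-i\omega_Kt}-e^{2i\varphi}w_k^*e^{-ikz+i\omega_Kt}\right]|k|K_1(|k|r). \tag{13}
$$

Each Kelvin wave thus produces two sidebands, at $p_z=\pm k$ and $\omega=\pm\omega_K(k)$. Their transverse Fourier transforms follow from (Appendix B)

$$
\int_0^\infty dr\,r\,|k|K_1(|k|r)J_0(p_\perp r)=\frac{\mathsf E}{p},\qquad
\int_0^\infty dr\,r\,|k|K_1(|k|r)J_2(p_\perp r)=\frac{\mathsf G}{p}. \tag{14}
$$

Here $p^2=p_\perp^2+k^2$, and $\mathsf K,\mathsf E$ are the complete elliptic integrals with parameter $\nu$. We have defined

$$
x=\frac{|k|}{p},\qquad \nu=1-x^2,\qquad \mathsf Q=\mathsf E-x^2\mathsf K,\qquad \mathsf G=\frac{2\mathsf Q}{\nu}-\mathsf E . \tag{15}
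$$

## IV. Results: Structure of the transport peak

### A. Doppler profile of smooth defects

We first let $p$ be large compared with all inverse geometric scales of the configuration, while $p\xi\ll1$. No assumption is made about the shape of the lines or the size of their displacements. The asymptotic formulas in this subsection are understood after averaging over a smooth window in $p$. This suppresses the oscillating interference between distant defects faster than any power.

To leading order, each vortex in Eq. (8) contributes $\rho_0|A_j|^2e^{-i\mathbf p\cdot\mathbf V_j\tau}$ when $p\tau$ is held fixed. A line element contributes the same expression times $2\pi\delta(p_z)$ per unit length, and the direction average of $2\pi\delta(p_z)$ is $\pi/p$. Therefore

$$
F(\tau,p)\simeq f_0(p)\,\big\langle J_0(p|\mathbf V|\tau)\big\rangle_{\rm v},\qquad
f_0=\begin{cases}4\pi^2\rho_0\,n_{\rm v}/p^4,&d=2,\\[2pt] 4\pi^3\rho_0\,\mathcal L/p^5,&d=3.\end{cases} \tag{16}
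$$

Here $n_{\rm v}$ and $\mathcal L$ are the vortex and line-length densities, and $\langle\cdot\rangle_{\rm v}$ averages over vortices or arc length. The prefactor $f_0$ is the known Porod tail [10]. The line shape is the distribution of $\mathbf p\cdot\mathbf V$, with variance

$$
\sigma^2\simeq\tfrac12\,p^2\langle \mathbf V^2\rangle_{\rm v}. \tag{17}
$$

The mean frequency vanishes at this order and arises at the next one. The squared modulus of the bracket in Eq. (8) is $4\pi^2p^{-4}[1+4\,\mathbf U_j\cdot\mathbf p/p^2+O(p^{-2})]$. Its prefactor oscillates with frequency $\mathbf p\cdot\mathbf V_j-\dot\alpha_j$. Averaging their product over directions, vortex $j$ contributes

$$
\bar\omega_j=2\,\mathbf U_j\cdot\mathbf V_j-\dot\alpha_j=\mathbf U_j\cdot\mathbf V_j+B_j . \tag{18}
$$

Here $B_j=\mathbf U_j\cdot\mathbf V_j-\dot\alpha_j$ is the regular part of $-\dot\theta$ at the vortex.

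Equation (7) gives $B_j=\sum_{k\neq j}q_k\mathbf u_{jk}\cdot\mathbf V_k$. Using $\mathbf u_{kj}=-\mathbf u_{jk}$, we obtain $\sum_j\bar\omega_j=\sum_{j\ne k}(q_k-q_j)\,\mathbf u_{jk}\cdot\mathbf V_j$. Pairs of equal sign drop out, and

$$
\bar\omega(p)=2M\,\big\langle\mathbf V\cdot\mathbf V^{\rm opp}\big\rangle_{\rm v}+O(1/p)\qquad(d=2). \tag{19}
$$

Here $\mathbf V_j^{\rm opp}=M^{-1}\sum_{k:\,q_k=-q_j}q_k\mathbf u_{jk}$ is the flow induced at vortex $j$ by the vortices of opposite sign. The dispersion therefore saturates. For an isolated dipole of size $b$, the limit is $2/(Mb^2)$.

For lines, Eq. (9) shows that at distance $1/p$ the local flow contains the term $\frac12\mathbf c\ln p$, and $B$ contains $\frac12\mathbf c\cdot\mathbf V\ln p$. Appendix A shows that these are the only logarithms at this order. Equation (18) then gives

$$
\bar\omega(p)=\langle\mathbf c\cdot\mathbf V\rangle_{\rm v}\ln p+O(1)\qquad(d=3). \tag{20}
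$$

In the local-induction approximation, $\mathbf V=\Lambda\mathbf c/2M$ with a large logarithm $\Lambda$. Equations (17) and (20) then combine into $d\bar\omega/d\ln p=4M\sigma^2/(\Lambda p^2)$, independently of the geometry.

Lines that are smooth on the scale $1/p$ thus produce neither the dispersion (1) nor a quadratic width. Both require structure at wave numbers comparable to $p$.

### B. Dispersion relation in the presence of Kelvin waves

We now calculate $F$ to second order in $w$, for arbitrary $k/p$. There are two contributions.

The first is $\langle\psi_1\psi_1^*\rangle$. By Eqs. (13) and (14), the sidebands have weights $2\pi S(k)\,\pi^2\rho_0\mathsf E^2/p^2$ and $2\pi S(k)\,\pi^2\rho_0\mathsf G^2/p^2$ per unit length. Averaging over the directions of $\mathbf p$ amounts to the integral $(2p)^{-1}\int_{-p}^pdk$.

The second is the interference of the straight vortex with $\langle\psi_2\rangle=\sqrt{\rho_0}\,e^{i\varphi}\,(i\langle\theta_2\rangle-\frac12\langle\theta_1^2\rangle)$. By symmetry, $\langle\theta_2\rangle$ depends only on $r$. It is harmonic and vanishes at infinity, so it is zero. Equation (12) gives $\langle\theta_1^2\rangle=\frac12\int dk\,S\,k^2K_1^2(|k|r)$. No term supported on the axis can be added, because the only one of the right dimension, $\delta^2(\mathbf r)$, lacks the angular dependence $e^{i\varphi}$.

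Adding the two contributions and dividing by $f_0$, we find

$$
\frac{F(\tau,p)}{f_0(p)}=1-\frac{p^2}2\int dk\,S(k)\,h(x)
+\frac{p^2}4\int_{-p}^pdk\,S(k)\left[\mathsf E^2e^{-i\omega_K(k)\tau}+\mathsf G^2e^{i\omega_K(k)\tau}\right], \tag{21}
$$

where

$$
h(x)=x^2\int_0^\infty du\,u\,K_1^2(xu)J_1(u). \tag{22}
$$

The kelvons form a continuum on both sides of the Porod peak. The frequency $\omega_K(p)$ marks the upper edge of this continuum, while its mean is set by the imbalance $\mathsf E^2-\mathsf G^2$ of the sidebands. Appendix C shows that

$$
\mathsf E^2-\mathsf G^2=2xW(x),\qquad
W(x)=-\frac{d}{dx}\frac{\mathsf Q^2}{\nu}=\frac{2x\,\mathsf Q\,(\mathsf K-\mathsf E)}{\nu^2}, \tag{23}
$$

and that $W$ is a probability density on $0<x<1$. Differentiating Eq. (21) at $\tau=0$ gives our central result,

$$
\boxed{\ \bar\omega(p)=\frac{p^2}{2\pi\rho_0}\int_0^1dx\,W(x)\,\big[k\,\mathcal E(k)\big]_{k=xp}\ } \tag{24}
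$$

together with

$$
\sigma^2(p)=\frac{p^2}{4\pi\rho_0}\int_0^pdk\,\mathcal E(k)\,\omega_K(k)\,(\mathsf E^2+\mathsf G^2). \tag{25}
$$

Equation (24) has a simple meaning. The Porod tail holds $2\pi\rho_0/p^2$ particles per unit line length and per logarithmic momentum interval. The mean frequency is the Kelvin-wave energy per logarithmic interval divided by this number. Accordingly, $\int d^3p\,f_0\bar\omega/(2\pi)^3=\mathcal L\int_0^\infty dk\,\mathcal E$.

The relation can be inverted. If the spectrum has an infrared cutoff, Eq. (24) is a Volterra equation of the first kind with a smooth kernel that is nonzero on the diagonal, since $W(1)=\pi^2/8$. The function $\bar\omega(p)$ for $p<p_{\max}$ then determines $\mathcal E(k)$ for $k<p_{\max}$ uniquely.

For a power law $\mathcal E\propto k^{-s}$ with $s<3$, one finds $\bar\omega\propto p^{3-s}$ and $\sigma\propto p^{(5-s)/2}$, up to logarithms:

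| Kelvin-wave spectrum | $s$ | $\bar\omega$ | $\sigma$ |
|---|---|---|---|
| Vinen [16] | $1$ | $p^2$ | $p^2$ |
| Kozik–Svistunov [17] | $7/5$ | $p^{8/5}$ | $p^{9/5}$ |
| L'vov–Nazarenko [18] | $5/3$ | $p^{4/3}$ | $p^{5/3}$ |

Among power laws, only $s=1$ reproduces the exponent of the Kelvin dispersion.

The expansion in $w$ formally requires $p|w|\ll1$, which the longest waves violate. These waves can be checked against Sec. IV A, where displacements were unrestricted. If all wave numbers satisfy $|k|\ll p$, then $W\simeq2x[\ln(4/x)-1]$ and $\mathsf E^2+\mathsf G^2\simeq2$, so that

$$
\bar\omega\simeq\int dk\,S\,k^2\omega_K\left[\ln\frac{4p}{|k|}-1\right],\qquad
\sigma^2\simeq\frac{p^2}2\int dk\,S\,\omega_K^2 . \tag{26}
$$

To second order, $\langle\mathbf c\cdot\mathbf V\rangle_{\rm v}=\int dk\,S\,k^2\omega_K$ and $\langle\mathbf V^2\rangle_{\rm v}=\int dk\,S\,\omega_K^2$. Equation (26) thus agrees with Eqs. (17) and (20), including their coefficients.

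We therefore use Eqs. (24) and (25) whenever the slope of the line is small. In a tangle with line spacing $\ell\gg1/p$, we apply them segment by segment. The smooth large-scale geometry then adds terms of order $1/M\ell^2$ to $\bar\omega$ and $(p/M\ell)^2$ to $\sigma^2$, up to logarithms.

### C. Kelvin-like dispersion and the equal-time exponent

Vinen's spectrum has the same mean-square slope $\epsilon^2$ in each logarithmic interval [16],

$$
S(k)+S(-k)=\epsilon^2/k^3,\qquad k_0<k<k_d . \tag{27}
$$

Then $k\mathcal E=(\pi\rho_0\epsilon^2/2M)\ln(1/ka)$. For $k_0\ll p\ll k_d$, Eq. (24) becomes

$$
\bar\omega(p)=\frac{\epsilon^2}{2}\,\frac{p^2}{2M}\ln\frac{e^{I}}{pa},\qquad
I=\int_0^1dx\,W\ln\frac1x=\frac74\zeta(3)-2\ln2\approx0.717 . \tag{28}
$$

The integral is evaluated in Appendix C. This is precisely the momentum dependence of the fit function (1).

The amplitude $\epsilon$ can be read off from equal-time data. Setting $\tau=0$ in Eq. (21) gives

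$$
\frac{f}{f_0}=1+\epsilon^2\int_{k_0/p}^{k_d/p}\frac{dx}{x}\,\Phi(x),\qquad
\Phi=\frac{(\mathsf E^2+\mathsf G^2)\,\Theta(1-x)-2h}{4x^2}. \tag{29}
$$

Appendix B shows that $\Phi(0)=\frac12$ and that $\Phi=O(x^{-3})$ at large $x$. The value $\frac12$ is the expected one, since long waves increase the line length by the fraction $\frac12\langle|\partial_zw|^2\rangle$.

It follows that $\kappa\equiv-d\ln f/d\ln p=5-\epsilon^2/2$ to this order. Eliminating $\epsilon$ from Eq. (28), we obtain

$$
\boxed{\ \Gamma_{\rm fit}=(5-\kappa)\,\Gamma,\qquad r_c=4e^{-7\zeta(3)/4}\,a\approx0.49\,a\ } \tag{30}
$$

to leading order in $5-\kappa$. The fitted circulation thus measures the roughness of the lines and vanishes when they are straight.

### D. Decay width and spectral weight

To leading order in the logarithm of Eq. (10), inserting the spectrum (27) into Eq. (25) gives $\sigma^2=\frac14\epsilon^2\omega_K^2(p)\int_0^1dx\,x\,(\mathsf E^2+\mathsf G^2)$. With the integral from Appendix C,

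$$
\sigma^2=\frac{35\zeta(3)-34}{16}\,(5-\kappa)\,\omega_K^2(p)\approx0.50\;\omega_K(p)\,\bar\omega(p). \tag{31}
$$

The width is proportional to $p^2$, up to the logarithm. It does not depend on $\ell$, and hence not on time as long as $\epsilon$ is constant.

At long times $\tau$, Eq. (21) must be resummed. We do this for Gaussian waves to leading order in the slope, following the method of Ref. [12].

Compare $\theta$ with the phase of a two-dimensional vortex centred at $\mathbf X_\perp(z,t)=(X,Y)$ in each plane of constant $z$. Their difference depends only on relative displacements of the line. At first order it is given by Eq. (12) with $|k|K_1$ replaced by $|k|K_1-1/r$, which is bounded by a constant times $|k|$. The difference is therefore of the order of the slope.

Neglecting it, we have $\psi_{\mathbf p}=\sqrt{\rho_0}\,A(\mathbf p_\perp)\int dz\,e^{-ip_zz-i\mathbf p_\perp\cdot\mathbf X_\perp(z,t)}$, which is concentrated at $|p_z|\ll p$. The direction average integrates over $p_z$ and sets the two values of $z$ in the correlator equal. The Gaussian average then yields

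$$
F(\tau,p)\simeq f_0\exp\left\{-\frac{p^2}{2}\int dk\,S(k)\,[1-\cos\omega_K(k)\tau]\right\}. \tag{32}
$$

For the spectrum (27), we treat the logarithm in $\omega_K$ as constant and use $\int_0^\infty du\,(1-\cos u)/u^2=\pi/2$. For $\omega_K^{-1}(p)\ll|\tau|\ll\omega_K^{-1}(k_0)$, this gives $F\propto e^{-\gamma|\tau|}$ with

$$
\gamma=\frac\pi4\,(5-\kappa)\,\omega_K(p). \tag{33}
$$

The correlator thus decays quadratically at short times and exponentially at long times, as ${\rm sech}(\gamma\tau)$ does. It is not a hyperbolic secant, however. For $\epsilon\ll1$ the peak has a narrow Lorentzian core, and the mean frequency is carried by its asymmetric wings.

Equation (21) also accounts for the weakness of the peak in the spectral function [6, 7]. In the harmonic approximation, the kelvon occupation is $n_k=2\pi^2\rho_0S(k)$. The commutator follows from the last term of Eq. (21) by setting $n_k\to1$ and reversing the sign of the second sideband. Using Eq. (23) and integrating by parts, its net weight is

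$$
Z(p)=\frac{2\pi\mathcal L}{p^2}\int_0^1dx\,\frac{\mathsf Q^2}{\nu}<\frac{2\pi\mathcal L}{p^2}. \tag{34}
$$

This is small for $p\ell\gg1$ and decays with $\mathcal L$. Each Bogoliubov branch, in contrast, has a weight of order $1/p\xi$.

### E. Relation to the simulations

The following comparisons with Ref. [7] are qualitative.

**Three dimensions.** The observed time-independent quadratic width is incompatible with smooth lines, Eq. (17), but follows from a scale-invariant Kelvin spectrum, Eq. (31). This supports Kelvin waves as the origin of the peak.

The negative offset $\omega_0$ is natural in view of Eq. (6): an increasing dispersion must start below $\bar\mu$. This explains its sign, provided the reference frequency extracted in the simulations coincides with $\bar\mu$.

The flattening reported in Appendix B of Ref. [7] need not be an artefact of the fit. Once $p$ exceeds the wave numbers of the excited Kelvin waves, $\bar\omega$ crosses over to the logarithm (20). If this is the cause, $\sigma$ must cross over to linear growth at comparable momenta.

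The reported increase $r_c\propto\ell(t)$ does not require growing cores. If $\epsilon^2$ depends on $k$ and $t$ only through $k\ell(t)$, Eq. (24) has the scaling form $\ell^{-2}\Omega(p\ell)$, apart from the slowly varying logarithm. Fitting such a form with Eq. (1), in a fixed window of $p\ell$, returns $r_c\propto\ell$ at constant $a$. A pure Vinen range would instead give the constant value (30). Whether one spectrum accounts for both the drift of $r_c$ and the constant width can be decided by inverting Eq. (24) and testing Eq. (25).

**Two dimensions.** Equations (16) and (19) describe a Doppler peak with a saturating mean frequency. They contain the motion of every vortex, and no kelvon branch with $\bar\omega\sim p^2\ln(1/p)$ appears. In this asymptotic regime, the analogy with three dimensions proposed in Ref. [7] does not hold.

Point-vortex dynamics is invariant under $\mathbf x\to\lambda\mathbf x$, $t\to\lambda^2t$. For a self-similar ensemble with $\ell\propto t^\beta$, the dynamical exponent is therefore $z=2$ for any $\beta$, and $\sigma\propto p\,t^{-\beta}$. This is consistent with the observed $z\approx2$ at $\beta\approx1/4$ and with the decreasing momentum-dependent part of the width. We do not explain the additional momentum-independent part.

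## V. Discussion

We have calculated the transport peak from the motion of thin vortices, which turns its numerical identification with Kelvin waves into explicit formulas and corrects it in two respects. In three dimensions, the mean frequency measures the Kelvin-wave energy spectrum. It takes the Kelvin form for Vinen's spectrum, with a coefficient fixed by the equal-time exponent. In two dimensions, the motion of the vortices produces the peak without any additional quasiparticle branch.

The results differ in status. Within the thin-core model, Eqs. (16)–(20) are asymptotically exact for any smooth configuration, and Eq. (21) is exact at second order in the wave amplitude. Its use at small slopes but large displacements rests on the matching in Eq. (26); we have not derived a uniform bound on the higher orders. The Kelvin spectrum is an input and is not derived here.

The existing simulations lie at the edge of this domain, since $p\xi$ is not very small and the quoted $\kappa\approx4.5$ [5, 7] corresponds to $\epsilon\approx1$. Extrapolating to this value gives $\Gamma_{\rm fit}\approx\Gamma/2$ and $\sigma/\gamma\approx1.3$, compared with $\sigma/\gamma=1$ for a hyperbolic secant. These numbers are estimates only. The line shape at slopes of order one, and the region $p\ell\lesssim1$, remain open.

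The predictions can be tested without fitting a line shape. Once sound is filtered out, the moments (5) require only the field and its time derivative. The right-hand sides of Eqs. (17), (19), (20), (24) and (25) require only tracked vortex positions. Conversely, Eq. (24) gives access to the Kelvin-wave spectrum from a two-point function of the field alone.

## Appendix A: Large-momentum expansion for curved lines

Let $\chi$ be a smooth window supported in $(1,2)$, and let $\hat\chi_P$ be the inverse Fourier transform of $\chi(p/P)$. Then

$$
\int\frac{d^3p}{(2\pi)^3}\,\chi(p/P)\,{\rm Re}\,[i\dot\psi_{\mathbf p}\psi^*_{\mathbf p}]
=-\rho_0\int d^3x\,d^3y\;\hat\chi_P(\mathbf x-\mathbf y)\,\dot\theta(\mathbf x)\cos[\theta(\mathbf x)-\theta(\mathbf y)]. \tag{A1}
$$

The kernel decreases rapidly on the scale $1/P$, and all its moments vanish. At distance $r$ from the lines, $e^{i\theta}$ is smooth on the scale $r$. The $\mathbf y$ integral therefore decreases faster than any power of $Pr$, so only tubes of radius of order $1/P$ contribute.

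In these tubes, we rescale the normal coordinates and the arc-length difference of $\mathbf x$ and $\mathbf y$ by $P$, and insert Eq. (9). This produces an expansion in $1/P$ whose coefficients are polynomials in $\ln P$.

The leading term is that of a straight line moving with velocity $\mathbf V$. It is proportional to the direction average of $\mathbf p\cdot\mathbf V$ and vanishes. The next term is linear in the first corrections to $\theta$, to $\dot\theta$, to the volume elements and to $|\mathbf x-\mathbf y|$. The last two contain no logarithms.

Writing $r=r'/P$, so that $\ln(1/r)=\ln P-\ln r'$, the only contributions proportional to $\ln P$ are

$$
\delta\theta=\tfrac12\,\mathbf c\cdot\mathbf r\,\ln P,\qquad \delta(-\dot\theta)=\tfrac12\,\mathbf c\cdot\mathbf V\,\ln P. \tag{A2}
$$

These describe a straight line with $\mathbf U=\frac12\mathbf c\ln P$ and $B=\frac12\mathbf c\cdot\mathbf V\ln P$. Its Fourier transform is $2\pi\delta(p_z)$ times the planar one, so Eq. (18) applies and gives $\mathbf c\cdot\mathbf V\ln P$. All other terms of this order contribute a constant to $\bar\omega$. Averaging along the lines gives Eq. (20).

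The leading term of the same expansion, applied to $F(\tau,p)$ at fixed $P\tau$ and to $|\dot\psi_{\mathbf p}|^2$, gives Eqs. (16) and (17).

## Appendix B: Hankel transforms and their limits

Let $k>0$. Using $K_0(kr)=\int_0^\infty du\,e^{-kr\cosh u}$ and substituting $\cosh u=1/\cos\vartheta$, we have

$$
\int_0^\infty dr\,K_0(kr)J_0(p_\perp r)=\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{k^2+p_\perp^2\cos^2\vartheta}}. \tag{B1}
$$

Applying $-k\partial_k$ gives $k^2p^{-3}\int_0^{\pi/2}d\vartheta\,(1-\nu\sin^2\vartheta)^{-3/2}=\mathsf E/p$. This is the first of Eqs. (14).

The standard derivatives of the elliptic integrals can be written as

$$
\partial_\nu\mathsf K=\frac{\mathsf Q}{2\nu x^2},\qquad \partial_\nu\mathsf E=\frac{\mathsf E-\mathsf K}{2\nu},\qquad \partial_\nu\mathsf Q=\frac{\mathsf K}2 . \tag{B2}
$$

At fixed $k$, they imply $\partial_{p_\perp}(p\mathsf Q)=p_\perp\mathsf E/p$. Integrating the first of Eqs. (14) with weight $p_\perp$ therefore gives $p_\perp\int_0^\infty dr\,kK_1J_1=p\mathsf Q$. The second of Eqs. (14) now follows from $J_2(u)=2J_1(u)/u-J_0(u)$.

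For $x\to0$, put $L=\ln(4/x)$. Up to terms of order $x^4L$,

$$
\mathsf E=1+\tfrac12x^2\left(L-\tfrac12\right),\qquad \mathsf G=1+x^2\left(\tfrac74-\tfrac32L\right). \tag{B3}
$$

Hence $\mathsf E^2+\mathsf G^2\simeq2+x^2(3-2L)$ and $\mathsf E^2-\mathsf G^2\simeq4x^2(L-1)$.

For $h$, we use $x^2K_1^2(xu)\simeq u^{-2}+x^2[\ln(xu/2)+\gamma_E-\frac12]$, where $\gamma_E$ is Euler's constant. We also use the analytically continued Mellin transform $\int_0^\infty du\,u^\lambda J_1(u)=2^\lambda\Gamma(1+\lambda/2)/\Gamma(1-\lambda/2)$, in which $\Gamma$ denotes the gamma function. It equals $1$ at $\lambda=\pm1$, and its derivative at $\lambda=1$ is $1-\gamma_E-\ln2$. Thus

$$
h(x)=1-x^2\left(L-\tfrac12\right)+o(x^2). \tag{B4}
$$

The logarithms cancel in Eq. (29), leaving $\Phi(0)=\frac12$. For large $x$, the bound $|J_1(u)|\le u/2$ gives $h=O(1/x)$ and hence $\Phi=O(x^{-3})$.

## Appendix C: Moments of the kernel

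Equation (15) gives

$$
\mathsf E^2-\mathsf G^2=\frac{4\mathsf Q(\nu\mathsf E-\mathsf Q)}{\nu^2}=\frac{4x^2\mathsf Q(\mathsf K-\mathsf E)}{\nu^2}.
$$

Equation (B2) gives $\partial_\nu(\mathsf Q^2/\nu)=\mathsf Q(\mathsf K-\mathsf E)/\nu^2$. Together, these prove Eq. (23). The kernel $W$ is positive because $\mathsf Q>0$ and $\mathsf K>\mathsf E$. It is normalised because $\mathsf Q^2/\nu$ equals $1$ at $x=0$ and $0$ at $x=1$.

The remaining integrals reduce to the known value $N\equiv\int_0^1d\nu\,\mathsf K^2=\frac72\zeta(3)$ [19]. Write $y=x^2=1-\nu$. By Eq. (B2), $\mathsf Q^2/(\nu y)=2\partial_\nu(\mathsf{KQ})-\mathsf K^2$. An integration by parts then gives

$$
I=\frac12\int_0^1\frac{d\nu}{y}\left(1-\frac{\mathsf Q^2}\nu\right)
=\frac12\lim_{y\to0}\left[-\ln y-2\mathsf{KQ}+N\right]=\frac{N-\ln16}{2}, \tag{C1}
$$

where we used $\mathsf K\simeq\ln(4/\sqrt y)$ and $\mathsf Q\to1$. This is the value in Eq. (28).

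For the width, we integrate four identities over $0<\nu<1$, each using the preceding ones:

$$
\begin{aligned}
\partial_\nu\mathsf Q^2&=\mathsf{KQ} &&\Rightarrow\ \textstyle\int\mathsf{KQ}=1,\\
\partial_\nu(\nu y\mathsf K^2)&=(2y-1)\mathsf K^2+\mathsf{KQ} &&\Rightarrow\ \textstyle\int y\mathsf K^2=(N-1)/2,\\
\partial_\nu(y\mathsf{KQ})&=-\mathsf{KQ}+\mathsf Q^2/2\nu+y\mathsf K^2/2 &&\Rightarrow\ \textstyle\int\mathsf Q^2/\nu=(5-N)/2,\\
\partial_\nu(\nu\mathsf E^2)&=2\mathsf E^2-\mathsf{KQ}-y\mathsf K^2 &&\Rightarrow\ \textstyle\int\mathsf E^2=(N+3)/4 .
\end{aligned} \tag{C2}
$$

Since $\mathsf E^2-\mathsf G^2=4y\,\partial_\nu(\mathsf Q^2/\nu)$, one more integration by parts yields

$$
\int_0^1dx\,x\,(\mathsf E^2+\mathsf G^2)=\int_0^1d\nu\left(\mathsf E^2-\frac{2\mathsf Q^2}{\nu}\right)=\frac{5N-17}{4}=\frac{35\zeta(3)-34}{8}, \tag{C3}
$$

which is the integral used in Eq. (31).
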